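\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\newcommand{\SO}{\mathrm{SO}}

\title{Supremum norms of light-cone Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth on the critical line of the light-cone Eisenstein series of every isotropic rational quadratic form of signature $(n+1,1)$, $n\geq 2$. The mean square exponent is $\frac{n-1}{2}$. The supremum norm exponent is $\frac{n-1}{2}$ for even $n$, while for odd $n$ the excess over $\frac{n-1}{2}$ is bounded above and below by Lindel\"of exponents of quadratic $L$-functions. We also obtain the optimal exponent in the remainder for counting integer points on the light cone, for an arbitrary base point.
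\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the size of an Eisenstein series on an arithmetic quotient of $\bH^{n+1}$ as $s=\frac n2+it$ moves up the critical line. The benchmark is the convexity bound $|t|^{n/2+\e}$ on compact sets. For the modular group it was improved by Young \cite{You} and Blomer \cite{Blo}, and Kelmer, Kontorovich and Lutsko \cite{KKL} found the sharp exponent in mean square (see also \cite{BH}). For the Picard group the sharp pointwise exponent is $\frac12$ \cite{KKL}. These sharp results depend on writing the Eisenstein series as an Epstein zeta function.

For $n\geq 3$ the exponent $\frac{n-1}{2}$ is suggested in \cite{KKL}, where it is noted that no subconvex bound is known. We treat this problem in all dimensions for the light-cone Eisenstein series of Kelmer and Yu \cite{KY}.

To state the results, let $n\geq 2$ and let $Q(v)=vJv^t$ be a rational quadratic form of signature $(n+1,1)$ that is isotropic over $\Q$ (which is automatic for $n\geq3$). After scaling we take $J$ symmetric and integral, and put $\Delta=\det J<0$. We realize $\bH^{n+1}$ as one sheet of the hyperboloid $Q(z)=-1$. Each $z\in\bH^{n+1}$ defines a height $r_z(v)=-vJz^t$ on the half cone
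$$\cV^+=\{v\in\R^{n+2}: Q(v)=0,\ r_z(v)>0\}.$$
For $\Re(s)>n$ the light-cone Eisenstein series and its completion are
$$E_Q(s,z)=\sum_{v\in\cV^+(\Z)_{\rm pr}}r_z(v)^{-s},\qquad E^*_Q(s,z)=\zeta(s)E_Q(s,z)=\sum_{v\in\cV^+(\Z)}r_z(v)^{-s}.$$
Up to a constant rescaling of the height, this is the definition in \cite{KY}. The series $E_Q$ is a weighted sum of the Eisenstein series at the cusps of $\SO_Q^+(\Z)$.

\subsection{Supremum norms}
Let $\nu_Q$ and $\tilde\nu_Q$ be the infima of those $\nu$ for which, respectively,
$$E_Q(\tfrac n2+it,z)\ll (1+|t|)^\nu\qquad\text{and}\qquad\int_{-T}^T|E_Q(\tfrac n2+it,z)|^2\,dt\ll T^{2\nu+1}\quad (T\geq1)$$
hold uniformly for $z$ in compact sets. For $Q_n=v_1^2+\dots+v_{n+1}^2-v_{n+2}^2$, Kelmer and Yu showed that both exponents lie in $[\frac n2-1,\frac n2]$ if $n$ is even and in $[\frac n2-1,\frac{3n}4]$ if $n$ is odd. They also showed that $\tilde\nu_{Q_n}\geq\frac{n-1}2$ for $n=2,3,5,7$.

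For a primitive real character $\chi$, let $\mu(\chi)$ be the infimum of those $\mu\geq0$ with $L(\frac12+it,\chi)\ll_\chi(1+|t|)^\mu$. Let $\mu^*$ be the infimum of those $\mu\geq 0$ with
$$L(\tfrac12+it,\chi)\ll_\e q^{1/4+\e}(1+|t|)^{\mu}$$
for all primitive real $\chi$, where $q$ is the conductor. The Weyl bound gives $\mu^*\leq\frac16$, and the generalized Lindel\"of hypothesis gives $\mu^*=0$.

\begin{Thm}\label{t:main}
Let $Q$ be any form as above.
\begin{enumerate}
\item[(i)] For every $n\geq2$ we have $\tilde\nu_Q=\frac{n-1}{2}$.
\item[(ii)] If $n$ is even then $\nu_Q=\frac{n-1}{2}$. For even $n\geq4$ and $|t|\geq2$ we have $E_Q(\frac n2+it,z)\ll|t|^{\frac{n-1}2}\log|t|$ on compact sets.
\item[(iii)] If $n$ is odd then
$$\frac{n-1}{2}+\sup_\chi\mu(\chi)\ \leq\ \nu_Q\ \leq\ \frac{n-1}{2}+\mu^*,$$
where $\chi$ runs over the primitive real characters with $\chi(-1)=(-1)^{\frac{n+1}{2}}$. In particular $\nu_Q\leq\frac n2-\frac13$.
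\end{enumerate}
\end{Thm}

\begin{rem}
For odd $n$ the equality $\nu_Q=\frac{n-1}2$ is thus obtained only under a Lindel\"of hypothesis. By (iii) such a hypothesis cannot be avoided: the equality for a single form with $n\equiv3\pmod4$ implies the Lindel\"of hypothesis for $\zeta(s)$.
\end{rem}

\begin{rem}
When $\SO^+_Q(\Z)$ has one cusp, as for $Q_n$ with $n\leq7$, the numbers $\nu_Q,\tilde\nu_Q$ are the exponents $\nu_\infty,\nu_2$ of this lattice in the sense of \cite{KKL}. When there are several cusps, our results concern the weighted sum $E_Q$, and we do not bound the series of the individual cusps.
\end{rem}

\subsection{Special points}
Call $z$ \emph{rational} if it is proportional to a rational vector $v$. For odd $n$ we then let $\chi_z$ be the primitive real character attached to the square class of $(-1)^{\frac{n+1}2}\Delta Q(v)$. Call $z$ \emph{Diophantine} if
$$\operatorname{dist}(u,\R z)\gg_\e\|u\|^{-\frac1{n+1}-\e}\qquad\text{for all } u\in\Z^{n+2}\setminus\{0\}.$$
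Almost every point is Diophantine. By Schmidt's theorem \cite{Sch}, so is every point whose coordinates are algebraic and linearly independent over $\Q$. Let $\nu_Q(z)$ be defined like $\nu_Q$, but at the single point $z$.

\begin{Thm}\label{t:points}
If $z$ is rational, then $\nu_Q(z)=\frac{n-1}2$ for even $n$ and $\nu_Q(z)=\frac{n-1}2+\mu(\chi_z)$ for odd $n$. If $z$ is Diophantine, then $\nu_Q(z)\leq\frac12$ for even $n$ and $\nu_Q(z)\leq1$ for odd $n$.
\end{Thm}

Large values at special points were first found, for theta lifts on hyperbolic $3$-manifolds, by Rudnick and Sarnak \cite{RS}.

\subsection{Counting points on the light cone}
Let
$$N(X;z)=\#\{v\in\cV^+(\Z)_{\rm pr}: r_z(v)\leq X\},\qquad \omega_Q=\operatorname{Res}_{s=n}E_Q(s,z).$$
The remainder $O(X^{n-\frac n{n+2}})$ was obtained in \cite{KY}. By the argument given there, Theorem~\ref{t:main} improves it to $O(X^{n-\frac n{n+1}+\e})$. Our method does better.

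\begin{Thm}\label{t:count}
Uniformly for $z$ in compact sets,
$$N(X;z)=\frac{\omega_Q}{n}X^n+\begin{cases}O_\e(X^{n-1+\e})&n=2,3,\\ O(X^{n-1})&n\geq4.\end{cases}$$
If $z$ is rational the remainder is not $o(X^{n-1})$. If $n\geq5$ and $z$ is not rational, it is $o(X^{n-1})$.
\end{Thm}

\begin{rem}
Special cases of $N(X;z)$ count rational points of bounded denominator on ellipsoids. Kelmer \cite{Kel} obtained the optimal remainder, up to logarithms, for spheres and for a class of ellipsoids with $n\geq 3$. His proof uses holomorphic theta series, which require a rational base point. Theorem~\ref{t:count} is an analogue for the light cone of the theorems of Bentkus and G\"otze on irrational ellipsoids (see \cite{Got}).
\end{rem}

\subsection{The dual expansion}
The Fourier expansion at a cusp has about $|t|^n$ significant terms. We use an expansion centered at $z$ instead. Its terms are indexed by integer vectors, and in every dimension only the $O(|t|)$ vectors in a tube of length $|t|$ and bounded width are significant. Estimating it term by term gives the sharp exponent.

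The expansion comes from the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI}, which Heath-Brown \cite{HB} applied to quadratic forms. Summing over the moduli with Dirichlet series and separating the isotropic dual vectors follows Getz \cite{Get} and Tran \cite{Tra}. The concentration of the dual vectors near a line also occurs in the work of Sardari \cite{Sar} on small caps. Here we choose a homogeneous delta symbol adapted to $z$. Each term then factors exactly as an Euler product times an integral, which we estimate uniformly in $t$.

\subsection{Outline of paper}
Section~\ref{s:prelim} fixes notation and recalls some known results. In section~\ref{s:appl} we state the expansion and the estimates for its terms, and deduce the three theorems. The expansion and the estimates are proved in section~\ref{s:calc}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and conventions}
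We write $e(x)=e^{2\pi ix}$, $s=\sigma+it$ and $w=s-\frac n2$. In pointwise estimates $T=|t|$. The point $z$ lies in a fixed compact set $\Omega$. The number $\e>0$ is arbitrarily small and $B>0$ is arbitrarily large, and both may change from line to line. Implied constants may depend on $Q,\Omega,\e,B$ and on orders of differentiation. Sums over $R$ or $Y$ run over powers of $2$.

\subsection{Coordinates}
Write $v=rz+x$ with $r=r_z(v)$ and $x\in z^\perp$. The space $z^\perp$ is Euclidean with $|x|^2=Q(x)$, and
$$Q(v)=|x|^2-r^2,\qquad dv=|\Delta|^{-1/2}\,dr\,dx.$$
For $u\in\Z^{n+2}$ let $u_0=u\cdot z$, and let $\eta=\eta(u)$ be the norm of the linear form $x\mapsto u\cdot x$ on $z^\perp$. Then $\|u\|\asymp|u_0|+\eta$ and $\eta\asymp\operatorname{dist}(u,\R zJ)$. In particular, $z$ is rational exactly when $\eta(u)=0$ for some $u\neq0$. For $T\geq1$ put
$$\|u\|_T=|u_0|+T\eta,\qquad \xi_\pm=u_0\mp\eta,\qquad M=M(u)=\Delta\, uJ^{-1}u^t=-\Delta\,\xi_+\xi_-.$$
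Note that $M$ is an integer and that $\|u\|\ll\|u\|_T\ll T\|u\|$.

\begin{Lem}\label{l:geom}
The number of $u\neq0$ with $\|u\|_T\leq R$ is $O(R(1+R/T)^{n+1})$, and it is zero unless $R\gg1$. If $M=0$ then $\eta\asymp\|u\|$. If $\xi\in\{\xi_+,\xi_-\}$ is nonzero then
\begin{equation}\label{e:xi}
\|u\|(1+\eta)^{-2}\ll|\xi|\ll\|u\|.
\end{equation}
\end{Lem}
\begin{proof}
For the first claim, cover the region $|u_0|\leq R$, $\eta\leq R/T$ by unit cubes. If $M=0$ then $|u_0|=\eta$, so a nonzero $\xi$ has $|\xi|=2\eta\asymp\|u\|$. If $\eta\leq|u_0|/2$ then again $|\xi|\asymp\|u\|$. In the remaining case $\|u\|\ll\eta$ and $|\xi_+\xi_-|\gg1$, so $|\xi|\gg\|u\|^{-1}\gg\|u\|\eta^{-2}$.
\end{proof}

\subsection{Eisenstein series and $L$-functions}
By \cite[\S3.1]{KY}, $E_Q(s,z)$ continues meromorphically in $s$. In $\sigma\geq\frac n2$ it has only finitely many poles. They are simple and lie in $(\frac n2,n]$, and the residue $\omega_Q$ is a positive constant.

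Let $\chi$ be a primitive character of conductor $q$ and let $T\geq2$. We use the Weyl bound of Petrow and Young \cite{PY},
\begin{equation}\label{e:weyl}
L(\tfrac12+it,\chi)\ll(qT)^{1/6+\e}.
\end{equation}
The approximate functional equation and the mean value theorem for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK} give
\begin{equation}\label{e:mean}
\Big(\frac1T\int_T^{2T}|L(\tfrac12+it,\chi)|^2dt\Big)^{1/2}\ll(qT)^\e\big(1+(q/T)^{1/4}\big).
\end{equation}

For fixed $\chi$, the classical zero-free region \cite[Chapters 6 and 11]{MV} and the convexity bound give $c_0>0$ such that, for large $T$ and $\Re(w)\geq-c_0/\log T$,
\begin{equation}\label{e:zerofree}
L(1+w,\chi)^{\pm1}\ll\log T,\qquad L(w,\chi)\ll T^{1/2+\e}.
\end{equation}
Finally, $L'(\frac12+it,\chi)\ll_\chi T^{\mu(\chi)+\e}$, by Cauchy's formula and the continuity in $\sigma$ of the Lindel\"of function.

\section{The dual expansion and its applications}\label{s:appl}
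For $c\geq1$ and $u\in\Z^{n+2}$ define the normalized exponential sum
$$\lambda_c(u)=c^{-\frac{n+2}2}\sum_{b\in(\Z/c\Z)^\times}\ \sum_{y\in(\Z/c\Z)^{n+2}}e\Big(\frac{bQ(y)+u\cdot y}{c}\Big).$$

\begin{Thm}\label{t:expansion}
There are functions $\theta(r)=1+O((1+r)^{-B})$ and $g_\pm(r,\eta)$, depending only on $Q$, with the following properties. The $g_\pm$ are smooth in $r>0$, vanish for $r\leq\frac15$, and satisfy
\begin{equation}\label{e:g}
(r\partial_r)^jg_\pm(r,\eta)\ll r^n(1+r\eta)^{-n/2}(1+\eta)^{-B}\qquad(j\geq0,\ \eta\geq 0).
\end{equation}
If $f\in C^\infty(0,\infty)$ vanishes for large $r$, or if $f(r)=r^{-s}$ with $\sigma>n+3$, then
\begin{equation}\label{e:sum}
\sum_{v\in\cV^+(\Z)}(\theta f)(r_z(v))=\sum_{u\in\Z^{n+2}}\sum_{c\geq1}c^{\frac n2-1}\lambda_c(u)\sum_\pm\int_0^\infty f(cr)g_\pm(r,\eta)e(-\xi_\pm r)\frac{dr}r.
\end{equation}
\end{Thm}

For $f(r)=r^{-s}$ the term indexed by $u$ equals $D(s;u)G(s;u)$, where
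$$D(s;u)=\sum_{c\geq1}\frac{\lambda_c(u)}{c^{1+w}},\qquad G(s;u)=\sum_\pm\int_0^\infty g_\pm(r,\eta)r^{-s}e(-\xi_\pm r)\frac{dr}r.$$
The next two propositions describe these factors.

\begin{Prop}\label{p:G}
The function $G(s;u)$ continues meromorphically to $\sigma>\frac n2-1$. It has no poles if $M\neq0$, at most a simple pole at $\frac n2$ if $M=0$ and $u\neq0$, and at most simple poles at $n,n-2,\dots$ if $u=0$. Away from these points it is $O((1+\|u\|)^{-B})$, locally uniformly in $s$.

For large $T$ and $\frac n2-\frac1{\log T}\leq\sigma\leq n+5$ we have $G(s;0)\ll T^{-B}$ and
\begin{equation}\label{e:G}
G(s;u)\ll T^{\frac{n-1}2}\,\|u\|_T^{-n/2}\,(1+\|u\|_T/T)^{-B}\qquad(u\neq0).
\end{equation}
Suppose also that $\sigma=\frac n2$, $t>0$ and $\eta=0$. Then $G(s;u)\ll(T+\|u\|)^{-B}$ if $u_0>0$, while for $u_0<0$
\begin{equation}\label{e:Gasymp}
G(s;u)=T^{\frac{n-1}2}|u_0|^{-\frac n2+it}\big(\gamma(t)+O(\min(1,|u_0|/T))\big),
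\end{equation}
where $\gamma(t)$ is independent of $u$ and has constant modulus.
\end{Prop}

For even $n$ let $\chi_Q$ be the primitive real character attached to $(-1)^{\frac{n+2}2}\Delta$. For odd $n$ and $M\neq0$ let $\chi_u$ be the one attached to $(-1)^{\frac{n+1}2}M$; its conductor is $O(\|u\|^2)$. Put $P(w)=\prod_{p\mid2\Delta}(1-p^{-2w})$ and
$$Z(s;u)=\begin{cases}\dfrac1{L(1+w,\chi_Q)}&n\text{ even},\\[3mm]\dfrac{L(\frac12+w,\chi_u)}{\zeta(1+2w)}&n\text{ odd},\end{cases}\qquad Z_0(s)=\begin{cases}\dfrac{L(w,\chi_Q)}{L(1+w,\chi_Q)}&n\text{ even},\\[3mm]\dfrac{\zeta(2w)}{\zeta(1+2w)}&n\text{ odd}.\end{cases}$$

\begin{Prop}\label{p:D}
The following hold in $\Re(w)>-\frac14$, with $\delta=\max(0,-\Re (w))$.
\begin{enumerate}
\item[(i)] If $M\neq0$ then $D(s;u)=F(s;u)Z(s;u)$ with $F=\prod_pF_p$. Each $F_p(s;u)$ is a holomorphic function of $p^{-w}$. It equals $1$ for $p\nmid2\Delta M$, it is unchanged when $u$ is multiplied by an integer prime to $p$, and
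$$F_p(s;u)\ll(\operatorname{ord}_pM+1)\,p^{(\operatorname{ord}_pM+1)\delta}.$$
In particular $F(s;u)\ll\|u\|^{4\delta+\e}$.
\item[(ii)] If $M=0$ then $D(s;u)=F(s;u)Z_0(s)/P(w)$, where $F$ is holomorphic and bounded uniformly in $u$.
\item[(iii)] If $M\neq0$ then $\sum_{c\leq R}|\lambda_c(u)|\ll R^{\vartheta+\e}\|u\|^\e$, where $\vartheta=1$ for even $n$ and $\vartheta=\frac32$ for odd $n$.
\end{enumerate}
\end{Prop}

For the rest of this section we assume these three results. Let $E_0(s,z)$ and $E_1(s,z)$ be the sums of $D(s;u)G(s;u)$ over $M=0$ and over $M\neq0$. Since $D$ grows polynomially in $\|u\|$ and $G$ decays rapidly, both sums are meromorphic in $\Re(w)>-\frac14$. The series $\sum_{v\in\cV^+(\Z)}(1-\theta(r_z(v)))r_z(v)^{-s}$ is entire and bounded in vertical strips. Hence
\begin{equation}\label{e:split}
E_Q^*(s,z)=E_1(s,z)+E_0(s,z)+O(1),
\end{equation}
where the error term is entire.

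\subsection{Upper bounds}
We first dispose of the isotropic vectors.

\begin{Lem}\label{l:E0}
For large $T$ and $\frac n2\leq\sigma\leq n+4$ we have $E_0(s,z)\ll T^\e$.
\end{Lem}
\begin{proof}
Consider the region where $T$ is large and $\frac n2-\frac{c_1}{\log T}\leq\sigma\leq n+5$, with $c_1$ small. If $M=0$ then $\eta\asymp\|u\|$, so Proposition~\ref{p:G} gives $G(s;u)\ll T^{-1/2}(1+\|u\|)^{-B}$. By \eqref{e:zerofree} we have $Z_0(s)\ll T^{1/2+\e}$. Thus $P(w)E_0(s,z)$ is holomorphic and $O(T^\e)$ in the region.

The zeros of $P$ lie on $\sigma=\frac n2$. For large $T$ both $E_Q^*$ and $E_1$ are holomorphic there. By \eqref{e:split}, $E_0$ is therefore holomorphic throughout the region. A unit disc contains $O(1)$ zeros of $P$. So around any $s$ as in the lemma there is a circle of radius $\asymp1/\log T$, bounding a disc in the region, on which $|P|\gg(\log T)^{-O(1)}$. The maximum principle finishes the proof.
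\end{proof}

Combining \eqref{e:split}, Lemma~\ref{l:E0} and the two propositions, for large $T$ and $\frac n2\leq\sigma\leq n+4$ we get
\begin{equation}\label{e:key}
E_Q^*(s,z)\ll T^\e+T^{\frac{n-1}2}\sum_{M(u)\neq0}|Z(s;u)|\,\|u\|_T^{-\frac n2+\e}\,(1+\|u\|_T/T)^{-B}.
\end{equation}
In particular $E_Q$ grows polynomially in this strip. On the critical line, passing from $E_Q^*$ to $E_Q$ costs a bounded factor if $n\geq3$ and a factor $\log T$ if $n=2$. Bounded values of $t$ are covered by continuity.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:main}]
Let $\sigma=\frac n2$. Split the sum in \eqref{e:key} into ranges $\|u\|_T\asymp R$ and apply Lemma~\ref{l:geom}.

If $n$ is even then $Z(s;u)\ll\log T$, so the sum is
$$\ll\log T\sum_{R\gg1}R^{1-\frac n2+\e}(1+R/T)^{-B}.$$
This is $O(\log T)$ for $n\geq4$ and $O(T^\e)$ for $n=2$.

If $n$ is odd then $\chi_u$ has conductor $O(R^2)$, so $Z(s;u)\ll R^{1/2+\e}T^{\mu^*+\e}$. As $n\geq3$, the sum is
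$$\ll T^{\mu^*+\e}\sum_{R\gg1}R^{\frac{3-n}2+\e}(1+R/T)^{-B}\ll T^{\mu^*+\e}.$$
For the mean square over $T\leq|t|\leq2T$, note that $\|u\|_{|t|}\asymp\|u\|_T$ and apply Minkowski's inequality to \eqref{e:key}. By \eqref{e:mean} the root mean square of $Z(s;u)$ is $O(R^{1/2+\e}T^\e)$. The same computation therefore applies with $0$ in place of $\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points} for Diophantine $z$]
Since $J$ is rational, the line $\R zJ$ satisfies the same Diophantine condition as $\R z$. So every $u\neq0$ has
$$\|u\|_T\gg\|u\|+T\|u\|^{-\frac1{n+1}-\e}\gg T^{\frac{n+1}{n+2}-\e}.$$
Packing balls for the norm $\|\cdot\|_T$ shows that $O(R^{n+2}T^{-n-1+\e})$ nonzero vectors satisfy $\|u\|_T\leq R$. The range $R\asymp T$ now dominates \eqref{e:key}, and gives $O(T^{1/2+\e})$ for even $n$. For odd $n$, \eqref{e:weyl} contributes a further factor $(R^2T)^{1/6+\e}$, and we get $O(T^{1+\e})$.
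\end{proof}

\subsection{Application to counting}
\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $X\geq2$ and fix $0<h\leq1$. Choose a smooth $f$ with $0\leq f\leq1$ and $f^{(j)}\ll h^{-j}$, equal to $1$ on $(0,X]$ and to $0$ on $[X+h,\infty)$. The left side of \eqref{e:sum} is $\sum_{v\in\cV^+(\Z)}f(r_z(v))+O(1)$. We split the right side in two.

\emph{Terms with $M=0$.} By Mellin inversion these contribute
$$\frac1{2\pi i}\int_{(n+4)}\tilde f(s)E_0(s,z)\,ds,\qquad\tilde f(s)=\int_0^\infty f(r)r^{s-1}dr\ll\frac{X^\sigma}{|s|}\Big(1+\frac{h|s|}X\Big)^{-B}.$$
Move the contour to $\sigma=\frac n2+\e$. By Lemma~\ref{l:E0} the new integral is $O_h(X^{n/2+\e})$.

We may cross the poles of $G(s;0)$ at $n,n-2,\dots$, and a simple pole of $Z_0$ at $\lfloor\frac{n+2}2\rfloor$. For $n=2$ the latter is absent, because $\Delta<0$ makes $\chi_Q$ nontrivial. The pole at $n$ contributes $CX^n+O(hX^{n-1})$, with $C$ depending only on $Q$. The others contribute $O(X^{n-1})$ if $n=3,4$ and $O(X^{n-2}\log X)$ if $n\geq5$.

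\emph{Terms with $M\neq0$.} Put $\rho=X/c$. The integrals in \eqref{e:sum} vanish unless $\rho\gg1$. For $j\geq0$ the $(j+1)$st derivative of $f(cr)g_\pm(r,\eta)/r$ has $L^1$ norm
$$\ll(c/h)^j\rho^{n-1}(1+\rho\eta)^{-n/2}(1+\eta)^{-B},$$
with an extra factor $\log X$ if $n=2$, which we suppress. Indeed, the terms in which $f$ is differentiated are supported on an interval of length $h/c$ at $r\asymp\rho$. By \eqref{e:g} the remaining term is $O(r^{n-2}(1+r\eta)^{-n/2}(1+\eta)^{-B})$, and $r/(1+r\eta)$ is increasing.

Integrating by parts $j+1$ times, both with $j=0$ and with $j$ large, and using \eqref{e:xi}, we bound the total contribution by $O(X^{n-1}\Sigma)$, where
$$\Sigma=\sum_{M(u)\neq0}\ \sum_{c\ll X}\frac{|\lambda_c(u)|}{(c+X\eta)^{n/2}\,\|u\|}\Big(1+\frac{h\|u\|}c\Big)^{-B}(1+\eta)^{-B}.$$
Replace $c+X\eta$ by $c$, and note that $\sum_{0<\|u\|\leq U}(1+\eta)^{-B}\ll U$. By Proposition~\ref{p:D}(iii), the range $c\asymp R$ then contributes $O_h(R^{\vartheta-\frac n2+\e})$. The exponent $\vartheta-\frac n2$ is $0$ for $n=2,3$ and at most $-1$ for $n\geq4$. Hence $\Sigma\ll_hX^\e$ for $n=2,3$, while for $n\geq4$ the series is dominated by a convergent series independent of $X$. If $n\geq 4$ and $z$ is not rational, then every $\eta$ in $\Sigma$ is positive, so $\Sigma\to0$ as $X\to\infty$.

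\emph{Conclusion.} Let $N^*(X)$ count all $v\in\cV^+(\Z)$ with $r_z(v)\leq X$. It lies between the smoothed sums for $X-h$ and for $X$. Taking $h=1$ gives $N^*(X)=CX^n$ up to the remainder stated in the theorem. If $n\geq5$ and $z$ is not rational, then
$$\limsup_{X\to\infty}X^{1-n}|N^*(X)-CX^n|\ll h$$
for every $h$, so the remainder is $o(X^{n-1})$. M\"obius inversion transfers these estimates to $N(X;z)$, and the residue of $E_Q$ at $s=n$ identifies the leading constant.

If $z$ is rational, the heights lie in a discrete subgroup of $\R$. On $[X,2X]$ the function $N(\cdot\,;z)$ then has $O(X)$ jumps of total size $\gg X^n$. One of them is $\gg X^{n-1}$, so the remainder is not $o(X^{n-1})$.
\end{proof}

\subsection{Lower bounds at rational points}
In this subsection $z$ is a fixed rational point, on which implied constants may depend.

\begin{Prop}\label{p:lower}
If $\int_{-T}^T|E_Q(\frac n2+it,z)|^2dt\ll T^{2\nu+1}$ for all $T\geq1$, then $\nu\geq\frac{n-1}2$.
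\end{Prop}
\begin{proof}
Write $E_Q(s,z)=\sum_{m\geq1}a(m)(\alpha m)^{-s}$ with $\alpha>0$ and $a(m)\geq0$. By Theorem~\ref{t:count} and Cauchy--Schwarz, $\sum_{X<m\leq2X}a(m)^2\gg X^{2n-1}$ for large $X$.

Take $\psi\in C_c^\infty(\R)$ with $\psi\geq0$ and $\psi\geq1$ on $[-1,1]$, and let $\hat\psi(s)=\int\psi(x)e^{sx}dx$. Then
$$\Phi(y):=\sum_ma(m)\psi\big(T(\log(\alpha m)-y)\big)=\frac1{2\pi iT}\int_{(n+1)}\hat\psi(s/T)e^{sy}E_Q(s,z)\,ds.$$
Moving to the critical line gives $\Phi(y)=O(e^{ny}/T)+e^{ny/2}\Phi_0(y)$ for $y\geq0$. By Plancherel's theorem and the hypothesis, $\int_\R|\Phi_0|^2\ll T^{2\nu-1}$.

Let $T=C_1X$ with $C_1$ a large constant. The intervals $|y-\log(\alpha m)|\leq1/T$, for $X<m\leq2X$, are disjoint. Over their union, the integral of $\Phi^2$ is $\gg X^{2n-1}/T$, while that of $(e^{ny}/T)^2$ is $\ll C_1^{-2}X^{2n-1}/T$. Both implied constants are independent of $C_1$. Fixing $C_1$ large enough, we obtain $X^nT^{2\nu-1}\gg X^{2n-1}/T$, and so $2\nu\geq n-1$.
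\end{proof}

Together with the upper bounds, this proves parts (i) and (ii) of Theorem~\ref{t:main}, and Theorem~\ref{t:points} for even $n$.

\begin{proof}[Proof of Theorem~\ref{t:points} for rational $z$ and odd $n$]
By complex conjugation we may take $t=T>0$. The vectors with $\eta=0$ are the multiples of a primitive vector $u_1$, which we choose with $u_1\cdot z<0$. For $k\neq0$ we have $\chi_{ku_1}=\chi_z$, so $Z(s;ku_1)=Z(s;u_1)$.

All other vectors have $\eta\gg1$, since the projection of $\Z^{n+2}$ along $u_1$ is a lattice. They therefore have $\|u\|_T\gg T$. By Lemma~\ref{l:geom}, \eqref{e:weyl} and \eqref{e:mean}, their contribution to \eqref{e:key} is $O(T^{1+\e})$ pointwise and $O(T^{3/4+\e})$ in root mean square.

To the multiples of $u_1$ we apply \eqref{e:Gasymp}. Since $\sum_kk^{-n/2+\e}\min(1,k/T)\ll T^{-1/2+\e}$, we get
\begin{equation}\label{e:rational}
E_Q^*(\tfrac n2+it,z)=T^{\frac{n-1}2}\,\frac{L(\frac12+it,\chi_z)}{\zeta(1+2it)}\big(\gamma_1(t)S(t)+O(T^{-1/2+\e})\big)+\mathcal E(t).
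\end{equation}
Here $\gamma_1$ has constant modulus, $\mathcal E$ satisfies the two bounds just given, and
$$S(t)=\sum_{k\geq1}\frac{F(s;ku_1)}{k^{n/2-it}}=\prod_pS_p(t),\qquad S_p(t)=\sum_{j\geq0}\frac{F_p(s;p^ju_1)}{p^{j(n/2-it)}}.$$
As $S$ is bounded and $\frac{n-1}2\geq1$, this shows that $\nu_Q(z)\leq\frac{n-1}2+\mu(\chi_z)$.

By Proposition~\ref{p:D}(i), each $S_p$ is periodic and real analytic, and $S_p=1+O(p^{-3/2})$ uniformly. If $\gamma_1S$ vanished identically, \eqref{e:rational} and \eqref{e:mean} would give a mean square exponent of at most $\max(\frac{n-2}2,\frac34)$, contrary to Proposition~\ref{p:lower}. Thus $\gamma_1\neq0$ and no $S_p$ vanishes identically. Only finitely many $S_p$ have zeros, each has finitely many in a period, and the product of the others is bounded away from zero. Hence $|S|\gg T^{-O(\e)}$ outside $O(1)$ intervals of length $T^{-\e}$ in each unit interval.

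Put $\kappa=\nu_Q(z)-\frac{n-1}2$, which is nonnegative by Proposition~\ref{p:lower}. Outside the exceptional intervals, \eqref{e:rational} gives $L(\frac12+it,\chi_z)\ll T^{\kappa+O(\e)}$. Since $L'(\frac12+it,\chi_z)\ll T^{\mu(\chi_z)+\e/2}$, it follows that for all large $t$
$$L(\tfrac12+it,\chi_z)\ll T^{\kappa+O(\e)}+T^{\mu(\chi_z)-\e/2}.$$
By the definition of $\mu(\chi_z)$ this forces $\mu(\chi_z)\leq\kappa+O(\e)$. Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:main}(iii)]
An isotropic form represents every rational number. So as $z$ runs over the rational points, $\Delta Q(v)$ runs over all positive square classes, and $\chi_z$ runs over all primitive real characters with $\chi(-1)=(-1)^{\frac{n+1}2}$. Now use $\nu_Q\geq\nu_Q(z)$.
\end{proof}

\section{Calculation of the dual expansion}\label{s:calc}
\subsection{A preliminary identity}
Fix $\phi\in C_c^\infty((1,2))$ with $\int\phi=\frac12$, and put
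$$\theta(r)=\frac1r\sum_{a\geq1}\phi\Big(\frac a{2r}\Big),\qquad K(\ell,m)=\sum_{d\geq1}\frac1d\Big(\phi\Big(\frac d\ell\Big)-\phi\Big(\frac{|m|}d\Big)\Big).$$
Poisson summation gives $\theta(r)=1+O((1+r)^{-B})$. With $C_0=\int\phi(y)\frac{dy}y$, write $K(\ell,m)=K_1(m)+K_2(\ell)$, where
$$K_1(m)=C_0-\sum_{d\geq1}\frac{\phi(|m|/d)}d,\qquad K_2(\ell)=\sum_{d\geq1}\frac{\phi(d/\ell)}d-C_0.$$
In both sums the zero frequency in Poisson summation is $C_0$. So $K_1$ is an even Schwartz function, and $K_2$ and its derivatives decay rapidly as $\ell\to\infty$.

Fix $W\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ near $0$, and for $r>0$ let
$$A(r,m)=W(m/r)K(2r-m,m).$$
Then $A=0$ for $r\leq\frac15$, because $K(\ell,m)=0$ when $|m|\leq\ell\leq\frac12$. For $r\geq\frac15$ we have
\begin{equation}\label{e:A}
\partial_r^i\partial_m^j\big(A(r,m)-K_1(m)\big)\ll(r+|m|)^{-B}.
\end{equation}
For $v=rz+x$ define $\Psi(v)=r^{-1}A(r,r-|x|)$ if $r>0$, and $\Psi(v)=0$ otherwise. On its support $|x|\asymp r\gg1$, so $\Psi$ is smooth on $\R^{n+2}$ and all its derivatives are bounded.

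\begin{Lem}\label{l:delta}
For $v\in\Z^{n+2}$,
$$\sum_{c\geq1}\frac{\Psi(v/c)}{c^2}\sum_{b\in(\Z/c\Z)^\times}e\Big(\frac{bQ(v)}c\Big)=\begin{cases}\theta(r_z(v))&v\in\cV^+,\\0&\text{otherwise}.\end{cases}$$
\end{Lem}
\begin{proof}
We may assume $r>0$. Put $\ell=r+|x|$ and $m=r-|x|$, so that $|Q(v)|=\ell|m|$, and consider
$$\sum_{a\geq1,\ a\mid Q(v)}\Big(\phi\Big(\frac a\ell\Big)-\phi\Big(\frac{|m|}a\Big)\Big).$$
If $Q(v)\neq0$, the involution $a\mapsto|Q(v)|/a$ shows that this sum is zero. If $Q(v)=0$, then $m=0$ and $\ell=2r$, and the sum is $r\theta(r)$.

The indicator of $a\mid Q(v)$ is $a^{-1}\sum_{c\mid a}\sum_{b\in(\Z/c\Z)^\times}e(bQ(v)/c)$. Writing $a=cd$, the sum becomes
$$\sum_{c\geq1}\frac1cK\Big(\frac\ell c,\frac mc\Big)\sum_{b\in(\Z/c\Z)^\times}e\Big(\frac{bQ(v)}c\Big).$$
Multiplying by $W(m/r)/r$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expansion}]
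Multiply the identity of Lemma~\ref{l:delta} by $f(r_z(v))$, sum over $v$, and apply Poisson summation in each residue class modulo $c$. The left side of \eqref{e:sum} becomes
$$\sum_{c\geq1}\sum_{u\in\Z^{n+2}}c^{\frac n2-1}\lambda_c(u)\int_{\R^{n+2}}f(cr)\Psi(v)e(-u\cdot v)\,dv.$$
If $f$ vanishes for large $r$, the integrand is smooth and compactly supported, and only finitely many $c$ occur. If $f=r^{-s}$ with $\sigma>n+3$, all derivatives of $r^{-s}\Psi(v)$ are $O((1+\|v\|)^{-\sigma})$. In both cases Poisson summation applies and all sums converge absolutely.

By the asymptotic expansion of the Bessel function, the Fourier transform of surface measure on $S^n$ at radius $y\geq0$ has the form $\sum_\pm e(\pm y)a_\pm(y)$, where
\begin{equation}\label{e:a}
a_\pm^{(j)}(y)\ll(1+y)^{-\frac n2-j},\qquad\big(ya_\pm'+\tfrac n2a_\pm\big)^{(j)}(y)\ll(1+y)^{-\frac n2-1-j}.
\end{equation}
Using polar coordinates in $x$, with $|x|=r-m$, we obtain \eqref{e:sum} with
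\begin{equation}\label{e:gdef}
g_\pm(r,\eta)=|\Delta|^{-1/2}\int A(r,m)\,U_\pm(r-m)\,e(\mp m\eta)\,dm,\qquad U_\pm(y)=y^na_\pm(y\eta).
\end{equation}
We have $U_\pm^{(j)}(y)\ll y^{n-j}(1+y\eta)^{-n/2}$, and $r-m\asymp r\gg1$ on the support of $A$. Differentiating under the integral, integrating by parts in $m$ when $\eta\geq1$, and using \eqref{e:A}, we get \eqref{e:g}.
\end{proof}

\subsection{Evaluation of the integrals}
\begin{proof}[Proof of Proposition~\ref{p:G}]
We treat the two signs separately and write $\xi,g,U$ for $\xi_\pm,g_\pm,U_\pm$.

\emph{The case $\xi\neq0$.} Use a smooth dyadic partition to restrict to $r\asymp Y$, where $Y\gg1$. By \eqref{e:g}, the amplitude $g(r,\eta)r^{-\sigma}$ and its derivatives under $r\partial_r$ are
$$\ll\mathcal A(Y):=Y^{\frac n2-\sigma}(Y^{-1}+\eta)^{-n/2}(1+\eta)^{-B}.$$
The last factor absorbs any fixed power of $1+\eta$ that arises from \eqref{e:xi}.

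For $s$ in a compact set, integration by parts against $e(-\xi r)$ bounds the piece by $\mathcal A(Y)(1+Y|\xi|)^{-B}\ll(Y\|u\|)^{-B}$. So the integral continues to an entire function with the stated decay in $u$.

Now let $T$ be large and let $\sigma$ be in the stated range. The phase is $-t\log r-2\pi\xi r$. Unless $t\xi<0$ and $Y|\xi|\asymp T$, its derivative has size $(T+Y|\xi|)/Y$, and repeated integration by parts gives $\mathcal A(Y)(T+Y|\xi|)^{-B}$. These pieces sum to $O((T+\|u\|)^{-B})$, which is admissible in \eqref{e:G}.

There remain $O(1)$ pieces with $Y\asymp T/|\xi|$. For these the second derivative test gives $O(T^{-1/2}\mathcal A(Y))$. By \eqref{e:xi} and $Y\gg1$,
$$Y\ll T(1+\eta)^2,\qquad Y^{-1}+\eta\gg\frac{\|u\|_T}{T(1+\eta)^{2}},\qquad1+\frac{\|u\|_T}T\ll(1+\eta)^2.$$
The first inequality implies $Y^{n/2-\sigma}\ll1+\eta$. Substituting into $T^{-1/2}\mathcal A(Y)$ gives \eqref{e:G}.

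\emph{The case $u=0$.} By \eqref{e:A} and \eqref{e:gdef}, $g(r,0)$ is a constant multiple of $\int K_1(m)(r-m)^ndm$, plus a function that decays rapidly at infinity together with its derivatives. Since $K_1$ is even, this integral is a polynomial involving only $r^n,r^{n-2},\dots$. Therefore $\prod_{0\leq j\leq n/2}(r\partial_r-n+2j)\,g$ is a Schwartz function supported in $r\geq\frac15$. Taking Mellin transforms, $\prod_j(s-n+2j)\,G(s;0)$ is entire and decays rapidly in vertical strips.

\emph{The case $\xi=0$, $u\neq0$.} Here $M=0$ and $\eta\asymp\|u\|\gg1$. With $y=r-m$,
$$(r\partial_r-\tfrac n2)\big(A(r,m)U(y)\big)=(r\partial_rA)\,U(y)+A\cdot\big(mU'(y)+yU'(y)-\tfrac n2U(y)\big).$$
By \eqref{e:A} and \eqref{e:a} this is $O(r^{n/2-1}(1+|m|)^{-B})$, and so are its derivatives under $r\partial_r$ and $\partial_m$. Integrating by parts in \eqref{e:gdef}, we get
$$(r\partial_r)^j(r\partial_r-\tfrac n2)g\ll r^{\frac n2-1}\|u\|^{-B}.$$
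Hence $(s-\frac n2)\int g\,r^{-s}\frac{dr}r$ continues holomorphically to $\sigma>\frac n2-1$, and it is $O(((1+T)\|u\|)^{-B})$ in closed vertical strips there. This is admissible in \eqref{e:G}.

\emph{The case $\eta=0$, $u\neq0$.} Here $\xi_\pm=u_0$. If $u_0>0$ and $t>0$ there is no stationary point, and the bound was obtained above.

Let $u_0<0$ and put $\rho=t/(2\pi|u_0|)$. If $\rho\leq1$ then \eqref{e:Gasymp} follows from \eqref{e:G}. Otherwise we may insert a smooth cutoff to $r\asymp\rho$, equal to $1$ near $\rho$, at a negligible cost. By the case $u=0$, there is a constant $\beta$ with $(g_++g_-)(r,0)=\beta r^n+O(r^{n-2})$, and this estimate may be differentiated. Substituting $r=\rho y$ turns the phase into $t(y-\log y)$, and stationary phase at $y=1$ gives
$$G(s;u)=\rho^{\frac n2-it}\sqrt{2\pi/t}\,\big(\beta e^{it+i\pi/4}+O(t^{-1}+\rho^{-2})\big).$$
This implies \eqref{e:Gasymp}.
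\end{proof}

\subsection{The Euler product}
The computations in this subsection are classical; compare \cite{HB}.

\begin{proof}[Proof of Proposition~\ref{p:D}]
Let $\mathcal G_c(b,u)$ be the sum over $y$ in the definition of $\lambda_c(u)$. Squaring gives
$$|\mathcal G_c(b,u)|^2\leq c^{n+2}\,\#\{y\bmod c: 2yJ\equiv0\}\ll c^{n+2},$$
so $\lambda_c(u)\ll c$. If $(k,c)=1$, the substitution $(b,y)\mapsto(k^2b,\bar ky)$ shows that $\lambda_c(ku)=\lambda_c(u)$. By the Chinese remainder theorem $\lambda_c(u)$ is multiplicative in $c$. Thus $D=\prod_pD_p$ with $D_p=\sum_{k\geq0}\lambda_{p^k}(u)p^{-k(1+w)}$.

\emph{Primes $p\nmid2\Delta$.} Let $c=p^k$. Completing the square and diagonalizing $Q$ over $\Z_p$, we find
$$\lambda_c(u)=\Big(\frac\Delta c\Big)\varepsilon_c^{\,n+2}\sum_{b\in(\Z/c\Z)^\times}\Big(\frac bc\Big)^{n}e\Big(-\frac{\overline{4b\Delta}\,M}c\Big),$$
where $\varepsilon_c$ is $1$ or $i$ according as $c\equiv1$ or $3\pmod4$. Summing over $\bar b$ in a class modulo $p$ shows that $\lambda_c(u)=0$ for $k>\operatorname{ord}_pM+1$.

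If $p\nmid M$, the sum for $k=1$ is a Ramanujan sum or a quadratic Gauss sum, and
$$D_p=1-\chi_Q(p)p^{-1-w}\quad(n\text{ even}),\qquad D_p=1+\chi_u(p)p^{-\frac12-w}\quad(n\text{ odd}).$$
These are the Euler factors of $Z(s;u)$.

If $M=0$, then $\lambda_c(u)=\chi_Q(c)\varphi(c)$ for even $n$, where $\varphi$ is Euler's function. For odd $n$ we have $\lambda_c(u)=\varphi(c)$ when $k$ is even and $\lambda_c(u)=0$ when $k$ is odd. Hence
$$D_p=\frac{1-\chi_Q(p)p^{-1-w}}{1-\chi_Q(p)p^{-w}}\quad(n\text{ even}),\qquad D_p=\frac{1-p^{-1-2w}}{1-p^{-2w}}\quad(n\text{ odd}).$$
These are the Euler factors of $Z_0(s)$.

\emph{Primes $p\mid2\Delta$.} We view $e(\cdot)$ as a character of $\Q_p/\Z_p$. Let $\Lambda=\Z_p^{n+2}(2J)^{-1}$. Choose $k_0\geq3$, depending only on $Q$, with $p^{k_0}\Lambda\subset\Z_p^{n+2}$ and $p^{k_0}Q(\Lambda)\subset\Z_p$. Let $c=p^k$ with $k\geq k_0$.

For $y'\in\Lambda$, the shift $y\mapsto y+cy'$ multiplies $\mathcal G_c(b,u)$ by $e(u\cdot y')$. So $\mathcal G_c(b,u)=0$ for all $k\geq k_0$ unless $u=2y_1J$ with $y_1\in\Z_p^{n+2}$. In that case $Q(y_1)=M/(4\Delta)$ and
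$$\mathcal G_c(b,u)=e(-\bar b\,Q(y_1)/c)\,\mathcal G_c(b,0).$$
The last factor is unchanged when $b$ is multiplied by the square of a unit, so it depends only on $b$ modulo $p^3$. If $M\neq0$, summing over $\bar b$ in a class modulo $p^3$ shows that $\lambda_c(u)=0$ for $k>\operatorname{ord}_pM+k_0$.

Now let $M=0$. In $\mathcal G_{p^2c}(b,0)$, averaging over the shifts $y\mapsto y+pcy'$ removes all $y$ not divisible by $p$. This gives $\mathcal G_{p^2c}(b,0)=p^{n+2}\mathcal G_c(b,0)$, and so $\lambda_{p^2c}(u)=p^2\lambda_c(u)$. Thus $(1-p^{-2w})D_p$ is a polynomial in $p^{-w}$ whose degree and coefficients are bounded independently of $u$.

\emph{Putting the factors together.} In $\Re(w)>-\frac14$, the reciprocals of the Euler factors of $Z$ and $Z_0$ at $p\mid 2\Delta$ are holomorphic and bounded. For $Z$ this holds uniformly at all primes. Part (ii) follows at once.

For (i), let $F_p$ be $D_p$ divided by the Euler factor of $Z$. The bound for $F_p$ follows from $\lambda_c\ll c$ and the vanishing statements above. The divisor bound and $M\ll\|u\|^2$ then give the bound for $F$.

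For (iii), consider the Euler product of $\sum_c|\lambda_c(u)|c^{-\vartheta-\e}$. Its factors are $1+p^{-1-\e}$ for $p\nmid2\Delta M$, and $O(\operatorname{ord}_pM+1)$ at the other primes. The series is therefore $O(\|u\|^\e)$, which proves (iii).
\end{proof}

\end{document}
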